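\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aeps}{\eps^{\frac{d}{d-2}}}
\newcommand{\uh}{u_{\mathsf h}}
\newcommand{\ph}{p_{\mathsf h}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

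\title[A short proof of the Brinkman limit]{A short proof of the Brinkman limit in randomly perforated domains under the minimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giunti and H\"offer's type for Stokes flow past a Poisson cloud of critically scaled balls with i.i.d.\ unbounded radii: almost surely, the velocity converges to the solution of the Brinkman equations. The balls may overlap. We treat the clusters by applying one explicit divergence-free cut-off to each ball in turn, and bound the total cost by a single sum, which is estimated by an exact Poisson computation. The argument works in every dimension $d\geq3$. It requires only a finite moment of order $d-2$ for the radii, whereas the original theorem requires a moment of higher order.
\end{abstract}

\maketitle
\tableofcontents

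\section{Introduction}

We study the Stokes system with no-slip boundary conditions,
\begin{equation}\label{Stokes}
\begin{cases}
-\Delta u_\eps+\nabla p_\eps=f &\text{in } D^\eps,\\
\nabla\cdot u_\eps=0 &\text{in } D^\eps,\\
u_\eps=0 &\text{on } \partial D^\eps,
\end{cases}
\end{equation}
in a bounded open set $D\subseteq\Rd$, $d\geq3$, from which many random balls have been deleted:
\begin{equation}\label{holes}
D^\eps:=D\setminus H^\eps,\qquad
H^\eps:=\bigcup_{z_j\in\Phi\cap\frac1\eps D}\overline B_{\aeps\rho_j}(\eps z_j).
\end{equation}
The centres form a homogeneous Poisson process $\Phi$ of intensity $\lambda>0$, and the $\rho_j$ are independent copies of a nonnegative random variable $\rho$. Write $\langle\cdot\rangle$ for the expectation. Giunti and H\"ofer \cite[Theorem 2.1]{GH} proved that if $D$ is star-shaped and
\begin{equation}\label{beta}
\langle\rho^{d-2+\beta}\rangle<\infty\quad\text{for some }\beta>0,
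\end{equation}
then almost surely $u_\eps$ converges weakly in $H^1_0(D)$ to the solution of Brinkman's system \cite{Brinkman}
\begin{equation}\label{Brinkman}
\begin{cases}
-\Delta\uh+\mu\uh+\nabla\ph=f &\text{in } D,\\
\nabla\cdot\uh=0 &\text{in } D,\\
\uh=0 &\text{on }\partial D,
\end{cases}
\qquad \mu:=C_d\lambda\langle\rho^{d-2}\rangle .
\end{equation}
Here $C_d$ is the Stokes capacity of the unit ball, defined in \eqref{capacity} below; by Stokes' law, $C_3=6\pi$. The purpose of this paper is to give a short and elementary proof of this theorem. The proof needs only
\begin{equation}\label{moment}
\langle\rho^{d-2}\rangle<\infty,
\end{equation}
which is exactly the condition for $\mu$ to be finite.

\smallskip

The difficulty is that the holes overlap, and that a cluster may contain arbitrarily many balls of very different sizes. For the Poisson equation, subadditivity of the harmonic capacity disposes of the clusters, and \eqref{moment} suffices by a theorem of Giunti, H\"ofer and Vel\'azquez \cite{GHV}; see \cite{SZZ,Sato} for extensions. Subadditivity comes from taking the maximum of cut-off functions, an operation that is not available for divergence-free fields. In \cite{GH} it is replaced by a hierarchy of coverings, obtained by repeatedly merging balls, and by Stokes problems in annuli, which are controlled through maximum modulus estimates. In our proof no balls are merged, and no regularity theory for the Stokes system is used. Apart from textbook facts on Hilbert and Sobolev spaces, we rely only on Kolmogorov's strong law and the Mecke formula.

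\smallskip

For periodic holes, \eqref{Brinkman} was derived by Allaire \cite{Allaire}, among others, using the oscillating test functions of Cioranescu and Murat \cite{CM}. Non-periodic configurations satisfying separation conditions are treated in \cite{DGR,Hillairet} and, by a short argument, in \cite{GV}. Random configurations of identical particles are the subject of \cite{CH,HJ,HH}. For the model \eqref{holes}, the methods of \cite{GH} have been applied to the pressure \cite{GH2}, to Darcy's regime \cite{Giunti} and to compressible fluids \cite{BLMO}. We are not aware of an earlier proof for the Stokes system under \eqref{moment} alone.

\smallskip

The closest work to ours is \cite{GH}, and we keep its outline. The use of divergence-free test functions, the splitting into good and bad holes (which comes from \cite{GHV}), the treatment of the bad holes from large to small, and the observation that few balls of comparable size can cluster are all found there. None of its lemmas is used. What is new here is described in Subsection \ref{s.ideas}.

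\smallskip

Section \ref{s.setting} states the theorem and reduces it to Lemma \ref{l.test} on test functions. Section \ref{s.geometry} collects what we need to know about the holes, and Section \ref{s.test} constructs the test functions. The probabilistic arguments are in Section \ref{s.probability}.

\section{Setting and main result}\label{s.setting}

Throughout, $D\subseteq\Rd$ is bounded and open, $d\geq3$, and $D^\eps$ is given by \eqref{holes}. The marks $\rho_j$ are i.i.d., independent of $\Phi$, and satisfy \eqref{moment}. Points with $\rho_j=0$ produce no hole. Discarding them leaves a Poisson process and does not change $\lambda\langle\rho^{d-2}\rangle$, so we assume $\rho>0$.

\subsection{Notation}
We abbreviate
\[
x_j:=\eps z_j,\qquad r_j:=\aeps\rho_j,\qquad I^\eps:=\{j\colon x_j\in D\},
\]
so that $r_j^{d-2}=\eps^d\rho_j^{d-2}$. Balls $B_r(x)$ are open, and empty if $r\leq0$, and $B_r:=B_r(0)$. The symbol $\lesssim$ hides a constant that depends only on $d$. We set $\|v\|_{C^1}:=\sup(|v|+|\nabla v|)$.

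For an open set $O$, let $\V(O)$ be the space of divergence-free fields in $C_0^\infty(O;\Rd)$, and $V(O)$ its closure in $H^1_0(O;\Rd)$. Elements of $H^1_0(O)$ are extended by zero to $\Rd$. By Sobolev's inequality,
\[
X:=\bigl\{w\in L^{\frac{2d}{d-2}}(\Rd;\Rd)\colon \nabla w\in L^2,\ \nabla\cdot w=0\bigr\}
\]
is a Hilbert space with norm $\|\nabla w\|_{L^2}$. The Stokes capacity $C_d$ is defined by
\begin{equation}\label{capacity}
C_d|\xi|^2=\min\Bigl\{\int|\nabla w|^2\colon w\in X,\ w=\xi\text{ in }B_1\Bigr\},\qquad\xi\in\Rd .
\end{equation}
The minimum has this form by homogeneity and rotation invariance.

\subsection{Main result}
Let $f\in H^{-1}(D;\Rd)$. As usual, the weak solutions of \eqref{Stokes} and \eqref{Brinkman} are the unique $u_\eps\in V(D^\eps)$ and $\uh\in V(D)$ such that
\begin{align}
\int\nabla u_\eps:\nabla v&=f(v)&&\text{for all }v\in\V(D^\eps),\label{weak.eps}\\
\int\nabla\uh:\nabla v+\mu\int\uh\cdot v&=f(v)&&\text{for all }v\in\V(D).\label{weak.hom}
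\end{align}
The pressures are recovered by de Rham's theorem, see \cite[Chapter I]{Temam}, and play no role below.

\begin{thm}\label{t.main}
Assume \eqref{moment}. Then almost surely, for every $f\in H^{-1}(D;\Rd)$,
\[
u_\eps\wto\uh\quad\text{in }H^1_0(D;\Rd)\quad\text{as }\eps\downarrow0 .
\]
\end{thm}

\begin{rem}[Formulation with the pressure]
In \cite{GH}, solutions are written as pairs in $H^1_0\times L^2_0$. Our proof applies to that formulation as well, with no condition on the regularity of $D^\eps$. Indeed, the velocity of such a pair satisfies \eqref{weak.eps} and the energy estimate, and this is all we use to show that each weak limit point is a divergence-free field in $H^1_0(D)$ satisfying \eqref{weak.hom}. One then concludes by uniqueness, exactly as in \cite{GH}. That last step uses, there as here, that $V(D)$ contains all divergence-free fields of $H^1_0(D)$. This holds if $D$ is Lipschitz \cite[Chapter I, Theorem 1.6]{Temam}, or star-shaped in the sense that $t\overline D\subseteq D$ for $0<t<1$ (rescale and mollify). In the formulation \eqref{weak.eps}--\eqref{weak.hom} no such property is needed.
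\end{rem}

\subsection{Main ideas in proving Theorem \ref{t.main}}\label{s.ideas}
We have to modify a given $v\in\V(D)$ so that it vanishes on the holes and stays divergence-free. For one ball this is done by cutting off a potential of $v$. For a cluster we apply this cut-off to one ball after another, starting with the largest. Two things can go wrong.

First, a later cut-off may spoil the zeros created by an earlier one. The coverings of \cite{GH} are designed to prevent this on the holes. We simply leave a margin. A cut-off does nothing if the field already vanishes on its support, so the cut-offs at scale $R$ erode the zero set by at most $4R$. We round the radii up to powers of ten in such a way that balls of equal radius are disjoint. The total erosion is then a geometric series, and a fixed margin absorbs it.

Second, each cut-off may amplify the field by a constant factor, so a ball lying close to $n$ larger ones costs up to $C^nr_j^{d-2}$ in energy. We do not bound $n$. Instead we show that the total excess cost tends to zero even when each neighbour $i$ is charged the much larger factor $1+1/r_i$. This is the quantity $S$ in \eqref{def.S}. The same estimate limits the number of neighbours of comparable size, which is what makes the rounding possible.

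The term $\mu\uh$ comes from the isolated holes. We obtain it from the Euler--Lagrange equation of \eqref{capacity}, localized with the same cut-off.

\subsection{Lemma \ref{l.test} and proof of Theorem \ref{t.main}}

\begin{lem}\label{l.test}
Almost surely the following holds. For every $v\in\V(D)$ and $\eta>0$ there are fields $v_\eps\in\V(D^\eps)$, defined for all small $\eps$, such that:
\begin{enumerate}[label=(\roman*)]
\item $v_\eps\wto v$ in $H^1_0(D)$;
\item if $u_\eps\in H^1_0(D^\eps)$ are divergence-free and $u_\eps\wto u$ in $H^1_0(D)$ along a sequence $\eps\downarrow0$, then along this sequence
\[
\limsup_{\eps\downarrow0}\Bigl|\int\nabla v_\eps:\nabla u_\eps-\int\nabla v:\nabla u-\mu\int v\cdot u\Bigr|
\leq\eta\,\sup_\eps\|\nabla u_\eps\|_{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a realization for which Lemma \ref{l.test} holds. Since $\int|\nabla u_\eps|^2=f(u_\eps)$, the solutions are bounded in $V(D)$. Let $u\in V(D)$ be their weak limit along some sequence $\eps\downarrow0$. Given $v\in\V(D)$ and $\eta>0$, test \eqref{weak.eps} with $v_\eps$. By (i) and (ii),
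\[
\Bigl|f(v)-\int\nabla v:\nabla u-\mu\int v\cdot u\Bigr|\leq\eta\,\sup_\eps\|\nabla u_\eps\|_{L^2}.
\]
As $\eta$ is arbitrary, $u$ satisfies \eqref{weak.hom}. Hence $u=\uh$, and the whole family converges.
\end{proof}

\section{Geometric properties of the holes}\label{s.geometry}

Set $\Lambda:=10^d$. For any finite family of balls $\{B_{r_j}(x_j)\}_{j\in J}$, define the set of \emph{neighbours} of $j\in J$ by
\[
\NN_j(J):=\{i\in J\setminus\{j\}\colon|x_i-x_j|\leq\Lambda r_i\}.
\]
This relation is not symmetric: it involves the radius of $i$ only. Put
\begin{equation}\label{def.S}
r(J):=\max_{j\in J}r_j,\qquad M(J):=\sum_{j\in J}r_j^{d-2},\qquad
S(J):=\sum_{j\in J}r_j^{d-2}\biggl(\,\prod_{i\in\NN_j(J)}\Bigl(1+\frac1{r_i}\Bigr)-1\biggr).
\end{equation}
These quantities are nondecreasing in $J$, and are taken to be zero if $J=\emptyset$.

The parameter $\delta$ will range over $\{\frac14,\frac15,\frac16,\dots\}$. Define
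\begin{align*}
\Phi_\delta&:=\{z_j\in\Phi\colon\rho_j\leq1/\delta,\ |z_i-z_j|\geq2\delta\text{ for all }i\neq j\},&
m_\delta&:=\lambda e^{-\lambda|B_{2\delta}|}\langle\rho^{d-2}\1_{\rho\leq1/\delta}\rangle,
\end{align*}
and also $\Phi_0:=\Phi$ and $m_0:=\lambda\langle\rho^{d-2}\rangle$. Then $\mu=C_dm_0$, and $m_\delta\uparrow m_0$ as $\delta\downarrow0$. Randomness enters only through the next lemma, which is proved in Section \ref{s.probability}.

\begin{lem}\label{l.random}
Almost surely, as $\eps\downarrow0$:
\begin{enumerate}[label=(\alph*)]
\item for every $\delta$ as above and for $\delta=0$, and for every continuous $\zeta$ with compact support in $\Rd$,
\[
\sum_{z_j\in\Phi_\delta}r_j^{d-2}\zeta(x_j)\to m_\delta\int\zeta;
\]
\item $r(I^\eps)\to0$ and $S(I^\eps)\to0$.
\end{enumerate}
\end{lem}

Until the end of Section \ref{s.test} we fix a realization with these properties. Given $\delta>0$, we split the holes into good and bad ones:
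\[
I^\eps_g:=\{j\in I^\eps\colon z_j\in\Phi_\delta,\ \NN_j(I^\eps)=\emptyset\},\qquad I^\eps_b:=I^\eps\setminus I^\eps_g .
\]

\begin{lem}\label{l.split}
The balls $B_{\delta\eps}(x_j)$, $j\in I^\eps_g$, are disjoint from each other and from the balls $B_{\Lambda r_i/2}(x_i)$, $i\in I^\eps_b$. Moreover,
\begin{equation}\label{mass}
\limsup_{\eps\downarrow0}M(I^\eps)\leq m_0|\overline D|,\qquad
\limsup_{\eps\downarrow0}M(I^\eps_b)\leq(m_0-m_\delta)|\overline D|,
\end{equation}
and for every continuous $\zeta$ with compact support in $D$,
\begin{equation}\label{good.density}
\sum_{j\in I^\eps_g}r_j^{d-2}\zeta(x_j)\to m_\delta\int\zeta .
\end{equation}
\end{lem}

\begin{proof}
If $j\in I^\eps_g$ and $i\in I^\eps\setminus\{j\}$, then $|x_i-x_j|\geq\max\{2\delta\eps,\Lambda r_i\}\geq\delta\eps+\Lambda r_i/2$. This gives both disjointness claims. Once $r(I^\eps)\leq1$, the sum of $r_j^{d-2}$ over all $j\in I^\eps$ that have a neighbour is at most $S(I^\eps)$, so it tends to zero. Thus \eqref{good.density} follows from Lemma \ref{l.random}(a). For \eqref{mass}, apply Lemma \ref{l.random}(a) to $\Phi$ and, by subtraction, to $\Phi\setminus\Phi_\delta$, with functions $\zeta$ decreasing to $\1_{\overline D}$.
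\end{proof}

The next lemma is all the geometry that we need for the clusters.

\begin{lem}\label{l.round}
If $S(J)<\Lambda^{2-d}$, there are numbers $R_j\in\{10^k\colon k\in\Z\}$, $j\in J$, such that $2r_j\leq R_j<\Lambda r_j/5$ and
\begin{equation}\label{disjoint}
B_{2R_i}(x_i)\cap B_{2R_j}(x_j)=\emptyset\qquad\text{whenever }i\neq j\text{ and }R_i=R_j .
\end{equation}
\end{lem}

\begin{proof}
Each $j$ has fewer than $d-2$ neighbours $i$ with $r_i\leq\Lambda r_j$, since otherwise its term in $S(J)$ would be at least $r_j^{d-2}(\Lambda r_j)^{2-d}=\Lambda^{2-d}$.

Choose the $R_j$ one at a time, in any order. The interval $[2r_j,\Lambda r_j/5)$ contains $d-1$ powers of ten. Such a value $R$ is ruled out only if some earlier $i$ has $R_i=R$ and $|x_i-x_j|<4R$. In that case $|x_i-x_j|<\Lambda r_i$ and $r_i<R<\Lambda r_j$, so $i$ is one of the neighbours just counted. Each of them rules out at most one value, so some value remains.
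\end{proof}

\section{Proof of Lemma \ref{l.test}}\label{s.test}

\subsection{A divergence-free cut-off}
Truncating a solenoidal field through a potential is a classical device. We use the potential from the proof of Poincar\'e's lemma.

\begin{lem}\label{l.cutoff}
For $y\in\Rd$ and $R>0$ there is a linear map $T=T_{y,R}$ on the divergence-free fields $v\in H^1_{\mathrm{loc}}(\Rd;\Rd)$ such that $Tv$ is divergence-free, has compact support in $B_{2R}(y)$, equals $v$ in $B_R(y)$, and satisfies
\begin{equation}\label{T.H1}
\|\nabla Tv\|_{L^2}\lesssim\|\nabla v\|_{L^2(B_{2R}(y))}+R^{-1}\|v\|_{L^2(B_{2R}(y))}.
\end{equation}
If $v$ is smooth, then so is $Tv$, and for a constant $K=K(d)$,
\begin{equation}\label{T.C1}
\sup_{\Rd}\bigl(|Tv|+R|\nabla Tv|\bigr)\leq K\sup_{B_{2R}(y)}\bigl(|v|+R|\nabla v|\bigr).
\end{equation}
In particular, $Tv=0$ if $v=0$ in $B_{2R}(y)$.
\end{lem}

\begin{proof}
By translation and scaling, take $y=0$ and $R=1$. Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ in $B_1$. For smooth $v$ set
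\[
P(x):=\int_0^1t^{d-2}v(tx)\,dt,\qquad Tv:=\chi v+(x\cdot\nabla\chi)P-(P\cdot\nabla\chi)x .
\]
Then $\nabla\cdot P=0$ and $(d-1)P+(x\cdot\nabla)P=\int_0^1\partial_t\bigl(t^{d-1}v(tx)\bigr)\,dt=v$. Hence the antisymmetric matrix $A:=P\otimes x-x\otimes P$ satisfies $\sum_l\partial_lA_{kl}=v_k$. It follows that $(Tv)_k=\sum_l\partial_l(\chi A_{kl})$, so $Tv$ is divergence-free by antisymmetry. Estimate \eqref{T.C1} is immediate from the formula. By Minkowski's inequality,
\[
\|P\|_{H^1(B_2)}\leq\|v\|_{H^1(B_2)}\int_0^1t^{d-2-\frac d2}\,dt,
\]
and the integral is finite because $d>2$. This proves \eqref{T.H1}. The general case follows by mollifying $v$.
\end{proof}

\subsection{The clusters}

\begin{lem}\label{l.cluster}
There is $c=c(d)>0$ with the following property. Consider a finite family of balls with $r(J)\leq c$ and $S(J)\leq c$, and let $v\in\V(\Rd)$ with $\|v\|_{C^1}\leq1$. Then there is $w\in\V\bigl(\bigcup_{j\in J}B_{\Lambda r_j/2}(x_j)\bigr)$ such that $w=v$ in a neighbourhood of each $\overline B_{r_j}(x_j)$, $w(x)=0$ if $\dist(x,\supp v)>\Lambda r(J)$, and
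\begin{equation}\label{cluster.energy}
\int|\nabla w|^2\lesssim M(J)+S(J).
\end{equation}
\end{lem}

\begin{proof}
Fix $0<c<\min\{\Lambda^{2-d},(1+K)^{-2}\}$ and take $R_j$ from Lemma \ref{l.round}. Then $R_j\leq1$ and $U_j:=B_{2R_j}(x_j)\subseteq B_{\Lambda r_j/2}(x_j)$. Going from the largest $R_j$ to the smallest, define
\[
w_j:=T_{x_j,R_j}\Bigl(v-\sum_{i\colon R_i>R_j}w_i\Bigr)\in\V(U_j),\qquad w:=\sum_{j\in J}w_j .
\]

\smallskip
\noindent\textbf{Step 1. The zero set of $v-w$.}
For $R$ a power of ten, let $v^R:=v-\sum_{i\colon R_i\geq R}w_i$. Suppose that $v^R=0$ in a ball $B_s(x)$. If $R_j=R/10$ and $U_j$ meets $B_{s-4R/10}(x)$, then $U_j\subseteq B_s(x)$, and so $w_j=T_{x_j,R_j}v^R=0$. Therefore $v^{R/10}=0$ in $B_{s-4R/10}(x)$. Iterating and summing the geometric series, we find
\begin{equation}\label{erosion}
v^R=0\ \text{ in }B_s(x)\quad\Longrightarrow\quad v-w=0\ \text{ in }B_{s-4R/9}(x).
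\end{equation}
By \eqref{disjoint} and the definition of $w_j$, we have $v^{R_j}=0$ in $B_{R_j}(x_j)$. So \eqref{erosion} gives $w=v$ in $B_{5R_j/9}(x_j)$, and $5R_j/9>r_j$. Next take $R=10\max_jR_j$, for which $v^R=v$ and $4R/9<\Lambda r(J)$. Then \eqref{erosion} gives $w(x)=0$ whenever $\dist(x,\supp v)>\Lambda r(J)$.

\smallskip
\noindent\textbf{Step 2. The energy.}
Write $i\succ j$ if $R_i>R_j$ and $U_i\cap U_j\neq\emptyset$, and define recursively
\[
a_j:=1+K\sum_{i\succ j}a_i .
\]
Only the terms with $i\succ j$ affect the definition of $w_j$. Since $R_j\leq1$ and $R_j<R_i$ for these $i$, estimate \eqref{T.C1} and induction give
\begin{equation}\label{amplitude}
|w_j|+R_j|\nabla w_j|\leq K\Bigl(1+\sum_{i\succ j}Ka_i\Bigr)=Ka_j .
\end{equation}
Expanding the recursion, $a_j$ is the sum of $K^n$ over all chains $i_n\succ\dots\succ i_1\succ j$ with $n\geq0$. Along a chain the radii grow at least tenfold at each step, so
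\[
|x_{i_k}-x_j|\leq4(R_{i_1}+\dots+R_{i_k})\leq5R_{i_k}<\Lambda r_{i_k}.
\]
Thus $\{i_1,\dots,i_n\}$ is a subset of $\NN_j(J)$, and this subset determines the chain. As $(1+K)^2\leq1/r_i$ for all $i$, we obtain
\begin{equation}\label{a.bound}
a_j^2\leq(1+K)^{2\,\#\NN_j(J)}\leq\prod_{i\in\NN_j(J)}\Bigl(1+\frac1{r_i}\Bigr).
\end{equation}
Given $x\in\bigcup_iU_i$, let $U_j$ be the smallest of these balls containing $x$. By \eqref{disjoint}, every other $U_i$ containing $x$ has $i\succ j$. Hence \eqref{amplitude} yields $R_j|\nabla w(x)|\leq Ka_j+K\sum_{i\succ j}a_i\leq(K+1)a_j$. Consequently
\[
\int|\nabla w|^2\lesssim\sum_{j\in J}a_j^2R_j^{-2}|U_j|\lesssim\sum_{j\in J}a_j^2r_j^{d-2}\overset{\eqref{a.bound}}{\leq}M(J)+S(J).\qedhere
\]
\end{proof}

\subsection{An isolated hole}
As is common in variational treatments of perforated domains (see e.g.\ \cite{AB}), we use an almost optimal capacity profile with compact support.

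\begin{lem}\label{l.single}
For every $\delta\in(0,1)$ there is $L=L(d,\delta)\geq4$ with the following property. Let $y\in\Rd$, $0<r\leq\delta$, and $v\in\V(\Rd)$ with $\|v\|_{C^1}\leq1$. Then there is $w\in\V(B_{Lr}(y))$ such that $w=v$ in a neighbourhood of $\overline B_r(y)$, $w=0$ if $v=0$ in $B_{Lr}(y)$, and $\int|\nabla w|^2\lesssim r^{d-2}$. Moreover, for all $\ell\geq2Lr$ and all $u\in X$ that vanish in $B_r(y)$,
\begin{equation}\label{drag}
\Bigl|\int\nabla w:\nabla u+C_d\,r^{d-2}\,v(y)\cdot\fint_{B_\ell(y)}u\Bigr|\lesssim\delta\,r^{\frac{d-2}2}\|\nabla u\|_{L^2(B_\ell(y))}.
\end{equation}
\end{lem}

\begin{proof}
Let $W_\xi$ be the minimizer in \eqref{capacity}. Among the admissible fields, it is characterized by being orthogonal to all elements of $X$ that vanish in $B_1$. Hence it is linear in $\xi$, and polarization of \eqref{capacity} gives
\begin{equation}\label{EL}
\int\nabla W_\xi:\nabla\phi=\int\nabla W_\xi:\nabla W_{\xi'}=C_d\,\xi\cdot\xi'\qquad\text{if }\phi\in X\text{ and }\phi=\xi'\in\Rd\text{ in }B_1 .
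\end{equation}

The fields $T_{0,R}W_\xi$, $R\geq1$, are bounded in $X$ by \eqref{T.H1} and H\"older's inequality. They agree with $W_\xi$ in $B_R$, so they converge weakly to $W_\xi$ as $R\to\infty$. By Mazur's lemma, $W_\xi$ is a strong limit of compactly supported elements of $X$ that equal $\xi$ in $B_1$. After a slight dilation and a mollification, these are smooth and equal $\xi$ near $\overline B_1$. We do this for a basis of $\Rd$ and extend linearly. This yields $L\geq4$ and fields $\widetilde W_\xi\in\V(B_L)$ with
\[
\widetilde W_\xi=\xi\ \text{ near }\overline B_1,\qquad\|\nabla(\widetilde W_\xi-W_\xi)\|_{L^2}\leq\delta|\xi| .
\]

Now assume $y=0$, put $\xi:=v(0)$, and define
\[
w:=\widetilde W_\xi(\cdot/r)+T_{0,2r}(v-\xi).
\]
This field lies in $\V(B_{Lr})$, equals $v$ near $\overline B_r$, and vanishes if $v=0$ in $B_{Lr}$. Since $|v-\xi|\leq4r$ in $B_{4r}$ and $r\leq\delta$, estimate \eqref{T.H1} gives
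\begin{equation}\label{close}
\bigl\|\nabla\bigl(w-W_\xi(\cdot/r)\bigr)\bigr\|_{L^2}\lesssim\delta r^{\frac{d-2}2}+r^{\frac d2}\lesssim\delta r^{\frac{d-2}2}.
\end{equation}
In particular $\int|\nabla w|^2\lesssim r^{d-2}$.

Finally, let $\bar u:=\fint_{B_\ell}u$ and $\phi:=T_{0,\ell/2}(u-\bar u)\in X$. By \eqref{T.H1} and Poincar\'e's inequality, $\|\nabla\phi\|_{L^2}\lesssim\|\nabla u\|_{L^2(B_\ell)}$. We have $\nabla\phi=\nabla u$ on $\supp w$, and $\phi=-\bar u$ in $B_r$. So \eqref{EL}, rescaled by $r$, gives
\[
\int\nabla w:\nabla u=\int\nabla w:\nabla\phi=-C_d\,r^{d-2}\,\xi\cdot\bar u+\int\nabla\bigl(w-W_\xi(\cdot/r)\bigr):\nabla\phi,
\]
and \eqref{drag} follows from \eqref{close}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Lemma \ref{l.test}]
We may assume $\|v\|_{C^1}\leq1$. Fix $\delta>0$, to be chosen at the end in terms of $\eta$.

\smallskip
\noindent\textbf{Step 1. Construction of $v_\eps$ and proof of (i).}
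By Lemma \ref{l.random}(b), for small $\eps$ we may apply Lemma \ref{l.cluster} with $J=I^\eps_b$. Call the resulting field $w^\eps_b$. For $j\in I^\eps_g$ we have $r_j\leq\aeps/\delta$, so $r_j\leq\delta$ and $2Lr_j\leq\delta\eps$ when $\eps$ is small. Let $w^\eps_j$ be the field given by Lemma \ref{l.single} for the ball $B_{r_j}(x_j)$, and set
\[
v_\eps:=v-w^\eps_b-\sum_{j\in I^\eps_g}w^\eps_j .
\]
By the disjointness in Lemma \ref{l.split}, near each hole the corresponding correction equals $v$ and all other corrections vanish. Thus $v_\eps=0$ in a neighbourhood of $H^\eps$. All corrections are supported within distance $\Lambda r(I^\eps)+\eps$ of $\supp v$, so $v_\eps\in\V(D^\eps)$ for small $\eps$.

We have $\int|\nabla(v-v_\eps)|^2\lesssim M(I^\eps)+S(I^\eps)$, which stays bounded by \eqref{mass} and Lemma \ref{l.random}(b). The support of $v-v_\eps$ has measure $\lesssim L^d\,r(I^\eps)^2M(I^\eps)\to0$. This proves (i).

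\smallskip
\noindent\textbf{Step 2. Proof of (ii).}
Define
\[
g_\eps:=\sum_{j\in I^\eps_g}r_j^{d-2}\,v(x_j)\,\frac{\1_{B_{\delta\eps}(x_j)}}{|B_{\delta\eps}|}.
\]
Sum \eqref{drag}, with $\ell=\delta\eps$, over the disjoint balls $B_{\delta\eps}(x_j)$, and use \eqref{cluster.energy} for $w^\eps_b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{final}
\Bigl|\int\nabla(v_\eps-v):\nabla u_\eps-C_d\int g_\eps\cdot u_\eps\Bigr|
\lesssim\bigl(\delta^2M(I^\eps)+M(I^\eps_b)+S(I^\eps)\bigr)^{\frac12}\|\nabla u_\eps\|_{L^2}.
\end{equation}
By disjointness, $|g_\eps|\lesssim\delta^{2-2d}$. By \eqref{good.density}, $g_\eps\to m_\delta v$ in the sense of distributions, and therefore weakly in $L^2(D)$. Since $u_\eps\to u$ in $L^2(D)$ by Rellich's theorem, $\int g_\eps\cdot u_\eps\to m_\delta\int v\cdot u$. Also $\int\nabla v:\nabla u_\eps\to\int\nabla v:\nabla u$. Recall that $\mu=C_dm_0$. By \eqref{final}, \eqref{mass} and Poincar\'e's inequality, the upper limit in (ii) is at most
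\[
C\bigl(\delta+(m_0-m_\delta)^{\frac12}+(m_0-m_\delta)\bigr)\sup_\eps\|\nabla u_\eps\|_{L^2},
\]
with $C=C(d,D,m_0)$. For small $\delta$ the prefactor is less than $\eta$.
\end{proof}

\section{Probabilistic results}\label{s.probability}

The pairs $(z_j,\rho_j)$ form a Poisson process $\Pi$ on $\Rd\times(0,\infty)$ whose intensity measure $\sigma$ is the product of $\lambda\,dz$ and the law of $\rho$. For measurable $F\geq0$, the Mecke formula states that
\begin{equation}\label{Mecke}
\Bigl\langle\sum_{y\in\Pi}F(y,\Pi\setminus\{y\})\Bigr\rangle=\int\langle F(y,\Pi)\rangle\,d\sigma(y);
\end{equation}
see \cite[Chapters 4 and 5]{LP} for both facts. Expanding the product and applying \eqref{Mecke} repeatedly gives, for measurable $h\geq0$, the standard identity
\begin{equation}\label{product}
\Bigl\langle\prod_{y\in\Pi}(1+h(y))\Bigr\rangle=\sum_{k\geq0}\frac1{k!}\Bigl(\int h\,d\sigma\Bigr)^k=\exp\int h\,d\sigma .
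\end{equation}

\begin{proof}[Proof of Lemma \ref{l.random}]
\textbf{Step 1. The law of large numbers.}
Fix one of the countably many values of $\delta$, possibly $0$, and let $\nu(E):=\sum_{z_j\in\Phi_\delta\cap E}\rho_j^{d-2}$. The variables $\nu(k+[0,1)^d)$, $k\in\Z^d$, have mean $m_\delta$ by \eqref{Mecke}. Since $2\delta\leq\frac12$, they are i.i.d.\ along each coset of $3\Z^d$.

Let $Q=\prod_l[a_l,b_l)$ be a box with a vertex at the origin. The lattice cubes contained in $\frac1\eps Q$ form a family that increases as $\eps\downarrow0$, with $(1+o(1))(3\eps)^{-d}|Q|$ members in each coset. The same is true of the cubes that meet $\frac1\eps Q$. Kolmogorov's strong law, applied to both families in each coset, shows that almost surely
\begin{equation}\label{boxes}
\sum_{z_j\in\Phi_\delta}r_j^{d-2}\1_Q(x_j)=\eps^d\nu(\tfrac1\eps Q)\to m_\delta|Q| .
\end{equation}
The indicator function of any half-open box is a signed sum of indicators of such boxes. So almost surely \eqref{boxes} holds for all boxes with rational vertices, and (a) follows by approximating $\zeta$ uniformly by step functions.

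For any $\tau>0$, cover $D$ by finitely many rational boxes of volume at most $\tau$. Then \eqref{boxes} with $\delta=0$ gives $\limsup r(I^\eps)^{d-2}\leq m_0\tau$. Hence $r(I^\eps)\to0$ almost surely.

\smallskip
\noindent\textbf{Step 2. The sum $S(I^\eps)$.}
As in \cite{GH}, we compare with dyadic values of $\eps$. Choose $b$ with $D\subseteq B_b$, and set
\[
\eps_n:=2^{-n},\qquad s_n(\rho):=\eps_n^{\frac d{d-2}}\rho,\qquad
h_n(z,\rho):=\frac8{s_n(\rho)}\,\1_{s_n(\rho)\leq1}\,\1_{\eps_n|z|\leq\Lambda s_n(\rho)} .
\]
Suppose that $\eps_{n+1}<\eps\leq\eps_n$ and $r(I^\eps)\leq\frac18$. Since $\frac d{d-2}\leq3$, we have $s_n(\rho_i)\leq8r_i\leq1$ for $i\in I^\eps$. If $i\in\NN_j(I^\eps)$, then also $|z_i-z_j|\leq\Lambda\eps^{\frac2{d-2}}\rho_i\leq\Lambda s_n(\rho_i)/\eps_n$, and hence $1/r_i\leq h_n(z_i-z_j,\rho_i)$. Therefore
\begin{equation}\label{Z}
S(I^\eps)\leq Z_n:=\eps_n^d\sum_{|z_j|<2b/\eps_n}\rho_j^{d-2}\Bigl(\,\prod_{i\neq j}\bigl(1+h_n(z_i-z_j,\rho_i)\bigr)-1\Bigr).
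\end{equation}
By \eqref{Mecke} and \eqref{product},
\[
\langle Z_n\rangle=m_0|B_{2b}|\,(e^{q_n}-1),\qquad
q_n:=\int h_n\,d\sigma=8\lambda|B_\Lambda|\,\bigl\langle\rho^{d-2}\,s_n(\rho)\1_{s_n(\rho)\leq1}\bigr\rangle,
\]
where we used $\eps_n^{-d}s_n(\rho)^{d-2}=\rho^{d-2}$. Since $s_{n+1}\leq s_n/2$, we have $\sum_ns_n(\rho)\1_{s_n(\rho)\leq1}\leq2$ for every $\rho$. Thus $\sum_nq_n\leq16|B_\Lambda|m_0$, which is finite by \eqref{moment}. It follows that $\sum_n\langle Z_n\rangle<\infty$, so $Z_n\to0$ almost surely. Together with \eqref{Z} and $r(I^\eps)\to0$, this proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. I}, Arch. Rational Mech. Anal. \textbf{113} (1990), 209--259.

\bibitem{AB} N.~Ansini and A.~Braides, \emph{Asymptotic analysis of periodically-perforated nonlinear media}, J. Math. Pures Appl. \textbf{81} (2002), 439--451.

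\bibitem{BLMO} P.~Bella, F.~Lemming, R.~Marziani and F.~Oschmann, \emph{Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains}, arXiv:2505.11213.

\bibitem{Brinkman} H.~C.~Brinkman, \emph{A calculation of the viscous force exerted by a flowing fluid on a dense swarm of particles}, Appl. Sci. Res. A \textbf{1} (1947), 27--34.

\bibitem{CH} K.~Carrapatoso and M.~Hillairet, \emph{On the derivation of a Stokes--Brinkman problem from Stokes equations around a random array of moving spheres}, arXiv:1804.10498.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{Un terme \'etrange venu d'ailleurs}, Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol.~II, Pitman, 1982, 98--138.

\bibitem{DGR} L.~Desvillettes, F.~Golse and V.~Ricci, \emph{The mean-field limit for solid particles in a Navier--Stokes flow}, J. Stat. Phys. \textbf{131} (2008), 941--967.

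\bibitem{GV} D.~G\'erard-Varet, \emph{A simple justification of effective models for conducting or fluid media with dilute spherical inclusions}, arXiv:1909.11931.

\bibitem{Giunti} A.~Giunti, \emph{Derivation of Darcy's law in randomly punctured domains}, arXiv:2101.01046.

\bibitem{GH} A.~Giunti and R.~M.~H\"ofer, \emph{Homogenisation for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 1829--1868; arXiv:1809.04491.

\bibitem{GH2} A.~Giunti and R.~M.~H\"ofer, \emph{Convergence of the pressure in the homogenization of the Stokes equations in randomly perforated domains}, arXiv:2003.04724.

\bibitem{GHV} A.~Giunti, R.~M.~H\"ofer and J.~J.~L.~Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations \textbf{43} (2018), 1377--1412.

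\bibitem{Hillairet} M.~Hillairet, \emph{On the homogenization of the Stokes problem in a perforated domain}, arXiv:1604.04379.

\bibitem{HH} R.~M.~H\"ofer and E.~H\"ubner-Rosenau, \emph{Homogenization of the Navier--Stokes equations in a randomly perforated domain in the inviscid limit}, arXiv:2604.14792.

\bibitem{HJ} R.~M.~H\"ofer and J.~Jansen, \emph{Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains}, arXiv:2004.04111.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{Sato} N.~Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579.

\bibitem{SZZ} L.~Scardia, K.~Zemas and C.~I.~Zeppieri, \emph{Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations}, Probab. Theory Related Fields (2024).

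\bibitem{Temam} R.~Temam, \emph{Navier--Stokes equations: theory and numerical analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
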